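\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\zo}{\{0,1\}}
\newcommand{\PAR}{\mathsf{PAR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of the tight bounds for testing $k$-parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Buhrman, Garc\'ia-Soriano, Matsliah and de Wolf that non-adaptive testing of $k$-parities takes $\Theta(k\log k)$ queries. The tester repeats a single three-query test, analysed by one Fourier identity, and the lower bound is a direct count. As a separate addition, we give a one-page proof of Sa\u{g}lam's extension of the lower bound to adaptive testers.
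\end{abstract}

\section{Introduction}

Each string $x\in\zo^n$ defines a \emph{parity} $\chi_x(y)=\ip{x}{y}\bmod 2$. Write $\PAR^n_k$ for the set of \emph{$k$-parities}, those with Hamming weight $|x|=k$. Let $\dist(f,g)$ be the fraction of inputs on which $f$ and $g$ disagree; any two distinct parities are at distance $1/2$. Fix a constant $\epsilon\in(0,1/2]$, say $1/10$, and call $f$ \emph{far} from $\PAR^n_k$ if $\dist(f,g)\ge\epsilon$ for all $g\in\PAR^n_k$. The question is this:
\begin{quote}
A \emph{tester} must accept every $f\in\PAR^n_k$ and reject every $f$ far from $\PAR^n_k$, in each case with probability at least $2/3$. It is \emph{non-adaptive} if the points at which it evaluates $f$ depend only on its coins. How few queries can such a tester make?
\end{quote}
Adding $\chi_{1^n}$ to $f$ exchanges $k$ and $n-k$, so as usual we take $k\le n/2$. Logarithms are binary, and we identify strings with subsets of $[n]$.

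Buhrman, Garc\'ia-Soriano, Matsliah and de Wolf~\cite{BGMW} answered the question. For $2\le k\le n/2$ the complexity is
\begin{equation}\label{eq:main}
\Theta(k\log M),\qquad\text{where } M=\min\{k,\,n/k\},
\end{equation}
and for $k=1$ it is constant. If $k\le\sqrt{n/2}$, then \eqref{eq:main} reads $\Theta(k\log k)$. For larger $k$ we have $n/k\ge M\ge\max\{2,n/(2k)\}\ge\sqrt{n/k}$, so it reads $\Theta(\log\binom nk)$.

We prove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:nonadaptive}, each by one argument for all $n$ and $k$. The only tools are Fourier expansion, Parseval's identity, the union bound and Jensen's inequality. Section~\ref{sec:adaptive}, on adaptive testers, is not needed for~\eqref{eq:main}.

\paragraph{History and related work.}
The tester of~\cite{BGMW} combines the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}, self-correction, the influence test of Fischer et al.~\cite{FKRSS}, a group-testing procedure, and a random partition of the variables into $O(k^2)$ classes. Bshouty~\cite{Bsh} obtained $O(k\log k+1/\epsilon)$ queries, even in the distribution-free model. His tester has four stages: it tests linearity, rules out parities of size above $8k$, learns the partitioned parity through a self-corrector, and checks consistency.

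We keep the random partition and replace all the other stages by one shifted linearity test, followed by the union bound over hypotheses known as Occam's razor~\cite{BEHW}. The analysis adapts the Fourier calculation of Bellare et al.~\cite{BCHKS}. Isolating a bucket of Fourier coefficients by a random shift is also an old idea; see~\cite{KM,GOSSW}.

The lower bound of~\cite{BGMW} has three steps. Testing is reduced from one-way $k$-disjointness by the method of Blais, Brody and Matulef~\cite{BBM}, a disjointness protocol is turned into a random-access code, and Nayak's bound~\cite{Nay} is applied. (The disjointness bound also appears in~\cite{DKS}.) Our hard instances are those of~\cite{BGMW}, resized so that no cases arise from the range or the parity of $k$. We analyse them directly, and a standard one-line exponential-moment estimate does the work of Nayak's theorem.

Sa\u{g}lam~\cite{Sag} later proved the bound $\Omega(k\log k)$ for adaptive testers, by inserting a backward step into a random walk and estimating relative entropies. Section~\ref{sec:adaptive} uses his backward step, but analyses it with a second moment.

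\section{Upper bounds}\label{sec:upper}

We may assume $\epsilon\le1/10$. The plan is to hash the $n$ variables into $N=\min\{n,6(k+1)^2\}$ buckets, and then look for a $k$-parity of the buckets that explains the answers.

\subsection{Hashing the variables}

Define an $N\times n$ matrix $H$ over $\mathbb F_2$ as follows. If $N=n$, it is the identity. Otherwise its columns are independent, uniformly random unit vectors. In both cases $|Hx|\le|x|$.

\begin{lemma}\label{lem:hash}
For each $x\in\zo^n$, with probability at least $5/6$ we have $|Hx|=k$ if and only if $|x|=k$.
\end{lemma}

\begin{proof}
Assume $N<n$, and form $Hx$ by adding its $|x|$ columns one at a time. A step from weight $w$ goes down to $w-1$ with probability $w/N$, and otherwise up to $w+1$. If the equivalence fails, then $|Hx|\le k$ and $|Hx|<|x|$, so some step goes down. The last such step is among the final $k+1$ steps, and starts from weight at most $k+1$. By the union bound over those steps, this has probability at most $(k+1)^2/N=1/6$.
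\end{proof}

\subsection{The tester}

Set $m=\lceil\epsilon^{-1}\ln(6\binom Nk)\rceil$.
\begin{itemize}
\item Draw $H$.
\item In each of $m$ independent rounds, draw uniform $y,z\in\zo^n$ and $u\in\zo^N$, and compute
\[
a=f(y)\oplus f(z)\oplus f(y\oplus z\oplus H^Tu).
\]
A string $v\in\zo^N$ \emph{passes} the round if $\ip vu=a$.
\item Accept if and only if some $v$ of weight $k$ passes every round.
\end{itemize}

Let $\hat f(x)=1-2\,\dist(f,\chi_x)$. These are the Fourier coefficients of $(-1)^f$, so that $(-1)^{f(y)}=\sum_x\hat f(x)(-1)^{\ip xy}$ and $\sum_x\hat f(x)^2=1$.

\begin{claim}\label{clm:pass}
For fixed $H$ and $v$, the probability that $v$ passes a round is $\frac12+\frac12\sum_{x:\,Hx=v}\hat f(x)^3$.
\end{claim}

\begin{proof}
Expand the three values of $f$ and use $\ip x{H^Tu}=\ip{Hx}u$ to get
\[
\E\,(-1)^{a+\ip vu}=\sum_{x,x',x''}\hat f(x)\hat f(x')\hat f(x'')\;\E\,(-1)^{\ip{x\oplus x'}y+\ip{x\oplus x''}z+\ip{Hx\oplus v}u}.
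\]
The expectation on the right is $1$ if $x=x'=x''$ and $Hx=v$, and $0$ otherwise.
\end{proof}

\begin{theorem}\label{thm:upper}
This is a non-adaptive tester for $\PAR^n_k$. It makes $O(k\log M)$ queries if $2\le k\le n/2$, and $O(1)$ queries if $k=1$.
\end{theorem}

\begin{proof}
The $3m$ queries do not depend on $f$, and the bound on their number follows from $\binom Nk\le(eN/k)^k\le(24eM)^k$.

If $f=\chi_x$ with $|x|=k$, then $Hx$ passes every round. By Lemma~\ref{lem:hash} it has weight $k$ with probability at least $5/6$.

Now let $f$ be far from $\PAR^n_k$, and call $x$ \emph{heavy} if $\hat f(x)>1-2\epsilon$. No string of weight $k$ is heavy. At most one string is heavy at all, because $2(1-2\epsilon)^2>1$. So by Lemma~\ref{lem:hash}, with probability at least $5/6$ no heavy $x$ has $|Hx|=k$. For such an $H$ and any $v$ of weight $k$,
\[
\sum_{x:\,Hx=v}\hat f(x)^3\le(1-2\epsilon)\sum_x\hat f(x)^2=1-2\epsilon,
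\]
so $v$ passes a round with probability at most $1-\epsilon$. The tester therefore accepts with probability at most $\frac16+\binom Nk(1-\epsilon)^m\le\frac13$.
\end{proof}

The theorem concerns only queries, but the search over all $v$ can be avoided, using codes as in~\cite{Bsh}. The parity checks of a BCH code are $O(k\log N)$ strings $u_i$ such that any $v\in\zo^N$ of weight at most $k$ can be recovered from the bits $\ip v{u_i}$ in time $\mathrm{poly}(N)$~\cite{MS}. Query $f(H^Tu_i)$ for all $i$, decode the answers to a single candidate $v$, and accept if $v$ has weight $k$ and passes $\lceil2/\epsilon\rceil$ rounds. For a $k$-parity $\chi_x$ the candidate is $Hx$, so the same proof applies, without the union bound over $v$. This non-adaptive variant uses $O(k\log k+1/\epsilon)$ queries and time $n\cdot\mathrm{poly}(k,1/\epsilon)$.

\section{Lower bounds}\label{sec:lower}

\subsection{Non-adaptive testers}\label{sec:nonadaptive}

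We show that the answers to one set of queries predict $\Omega(k\log M)$ independent random bits.

\begin{theorem}\label{thm:lower}
For $2\le k\le n/2$, a non-adaptive tester for $\PAR^n_k$ needs $q\ge\frac k{25}\lfloor\log M\rfloor$ queries.
\end{theorem}

\begin{proof}
Put $\ell=\lfloor\log M\rfloor\ge1$ and $b=k-2^{\ell-1}\ge k/2$. Since $b2^\ell\le n$, we can label distinct variables by the pairs $(i,c)\in[b]\times\zo^\ell$. For a $b\times\ell$ binary matrix $A$ with rows $A_1,\dots,A_b$, and a position $(i,j)$ in it, let
\[
x_A=\{(1,A_1),\dots,(b,A_b)\},\qquad y_{ij}=\{(i,c):c_j=1\}.
\]
These sets have sizes $b$ and $k-b$ and share $A_{ij}$ elements. Hence $\chi_{x_A\oplus y_{ij}}$ is a $k$-parity if $A_{ij}=0$. If $A_{ij}=1$ it is a $(k-2)$-parity, and so is far from $\PAR^n_k$.

Run the tester on all $b\ell$ of these functions with the same coins. Set $B_{ij}=1$ if it rejects $\chi_{x_A\oplus y_{ij}}$, and $B_{ij}=0$ otherwise. Each entry of $B$ equals that of $A$ with probability at least $2/3$. So we can fix the coins in such a way that, for uniformly random $A$, the number $\agr(A,B)$ of agreeing entries has mean at least $2b\ell/3$.

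The $q$ queries $z$ are now fixed, and $\chi_{x_A\oplus y_{ij}}(z)=\chi_{x_A}(z)\oplus\chi_{y_{ij}}(z)$. Thus $B$ depends on $A$ only through the $q$ bits $\chi_{x_A}(z)$, and ranges over a set $\mathcal B$ of at most $2^q$ matrices. A fixed matrix agrees with $A$ in each entry independently with probability $1/2$. By Jensen's inequality,
\[
2^{2b\ell/3}\le\E\,2^{\agr(A,B)}\le\sum_{C\in\mathcal B}\E\,2^{\agr(A,C)}\le2^q(3/2)^{b\ell}.
\]
Therefore $q\ge(\frac53-\log3)\,b\ell\ge\frac2{25}b\ell\ge k\ell/25$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} complete the proof of~\eqref{eq:main}.

\subsection{Adaptive testers}\label{sec:adaptive}

The following lemma takes the place of the near log-convexity inequality of~\cite{Sag}. It says that the chance of a random walk being at a given point can have a spike in time only if it is tiny.

\begin{lemma}\label{lem:walk}
Let $W_0=0,W_1,W_2,\dots$ be a random walk in $\mathbb F_2^d$ with i.i.d.\ steps, fix $v\in\mathbb F_2^d$, and let $p_t=\Pr[W_t=v]$. If $k\ge2$ and $p_{k-2},p_{k+2}\le p_k/4$, then $p_k\le(3/k)^{k/4}$.
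\end{lemma}

\begin{proof}
Assume $p_k>0$. Let $P(s,s')=P(s',s)$ be the transition probabilities, $\mu_t(s)=\Pr[W_t=s]$ and $\nu_t(s)=\mu_t(s\oplus v)$. Let $X_0,\dots,X_k$ be the walk conditioned on $W_k=v$. For $j\in[k]$ define
\[
\rho_j(s,s')=\frac{\nu_{k-j}(s)}{\mu_j(s)}\cdot\frac{\mu_{j-1}(s')}{\nu_{k-j+1}(s')},\qquad
R_j=\rho_j(W_j,W_{j+1})\,\mathbf 1[W_{k+2}=v],\qquad
Y_j=\rho_j(X_j,X_{j-1}),
\]
with $\rho_j=0$ when a denominator vanishes. The weight $\rho_j$ is chosen to make step $j+1$ of $W$ look like step $j$ of $X$ taken backwards:
\[
\mu_j(s)P(s,s')\nu_{k-j+1}(s')\,\rho_j(s,s')=\mu_{j-1}(s')P(s',s)\nu_{k-j}(s).
\]
(If a denominator vanishes, both sides are zero.) Summing over $s,s'$ gives, for any function $\phi$,
\begin{equation}\label{eq:first}
\E[R_j\,\phi(R_j)]=p_k\,\E\,\phi(Y_j).
\end{equation}

Next we bound the mixed moments. Since $\sum_{s'}P(s,s')\mu_{j-1}(s')=\mu_j(s)$, we have
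\[
\E[R_j\mid W_0,\dots,W_j]\le\nu_{k-j}(W_j)=\Pr[W_k=v\mid W_0,\dots,W_j].
\]
For $i<j$, using this and then $\sum_sP(s,s')\nu_{k-i}(s)=\nu_{k-i+1}(s')$, we get
\begin{equation}\label{eq:second}
\E[R_iR_j]\le\sum_{s,s'}\mu_i(s)P(s,s')\nu_{k-i-1}(s')\rho_i(s,s')\le\sum_{s'}\mu_{i-1}(s')\nu_{k-i-1}(s')=p_{k-2}.
\end{equation}

For the diagonal terms we truncate. The $Y_j$ are positive, and their product telescopes to $p_k^{-2}$. Taking $\phi(t)=1/t$ for $t>0$ in~\eqref{eq:first} shows that $\E[1/Y_j]\le p_{k+2}/p_k\le1/4$. So for an independent uniform $J\in[k]$, the positive variable $\ln Y_J+1/Y_J$ has mean at most $\frac2k\ln\frac1{p_k}+\frac14$. By Markov's inequality, $\Pr[Y_J\le K]\ge1/2$ for $K=\sqrt e\,p_k^{-4/k}$.

Let $R=\sum_jR_j\mathbf 1[R_j\le K]$. By~\eqref{eq:first} and~\eqref{eq:second}, $\E R\ge kp_k/2$ and $\E R^2\le k^2p_{k-2}+kKp_k$. As $R$ vanishes unless $W_{k+2}=v$, Cauchy--Schwarz gives
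\[
\frac{k^2p_k^2}4\le p_{k+2}\,(k^2p_{k-2}+kKp_k)\le\frac{k^2p_k^2}{16}+\frac{kKp_k^2}4 .
\]
Hence $K\ge3k/4$, and so $p_k^{-4/k}\ge k/3$.
\end{proof}

\begin{theorem}[Sa\u{g}lam~\cite{Sag}]
If $k\ge2$ and $n\ge20(k+2)^2$, then every tester for $\PAR^n_k$, adaptive or not, needs $\Omega(k\log k)$ queries.
\end{theorem}

\begin{proof}
Reduce the error to $1/40$ by a constant number of repetitions, and let $q$ be the resulting number of queries. Let $S_t$ be the XOR of $t$ independent uniform unit vectors in $\zo^n$. For $t\le k+2$ it has weight $t$ except with probability at most $\binom t2/n\le1/40$. So the probabilities $\alpha_t$ of accepting $\chi_{S_t}$ satisfy $\alpha_k-4\alpha_{k-2}-4\alpha_{k+2}\ge1-9/20>1/2$.

Fix the coins so that this still holds. The tester becomes a decision tree with at most $2^q$ leaves. For some accepting leaf, the probabilities $p_t$ that $\chi_{S_t}$ reaches it satisfy $p_k-4p_{k-2}-4p_{k+2}\ge2^{-q-1}$. A parity $\chi_x$ reaches this leaf exactly when $Zx=v$, where the rows of $Z$ are the queries on the path to the leaf and $v$ lists their answers. Lemma~\ref{lem:walk} with $W_t=ZS_t$ yields $2^{-q-1}\le(3/k)^{k/4}$.
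\end{proof}

\section{Conclusion and future work}

Two remarks remain.
\begin{itemize}
\item The tester also handles parities of size at most $k$, with one-sided error. Allow all $v$ with $|v|\le k$, and replace $\binom Nk$ by $(eN/k)^k$ in the choice of $m$. The proof of Lemma~\ref{lem:hash} already covers the event that $|Hx|\le k<|x|$.
\item Unlike Theorem~\ref{thm:lower}, the adaptive argument needs $n=\Omega(k^2)$, to keep the unit vectors in $S_t$ from cancelling. We do not know whether it can be adapted to give $\Omega(\log\binom nk)$ for larger $k$.
\end{itemize}

\end{document}
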